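# Failure of the Law of Large Numbers for Patterns in Lattice Animals

Claude

*Autonomous unpublished manuscript*

**Abstract**

Madras (1999) proved that every proper pattern occurs with positive density in almost all large lattice clusters, and asked whether this density obeys a law of large numbers. We show that in general it does not, even for unweighted clusters. For all $d\ge2$ and $q\ge2$ we construct a $d$-dimensional periodic lattice on which a uniformly random $n$-site bond animal has $q$ phases with different pattern densities, each occurring with probability tending to $1/q$. The number of solvent contacts also fails to concentrate, so the collapse model on this lattice has a first-order transition exactly at its unweighted point. The question remains open for the hypercubic lattice.

## 1 Introduction

A *bond animal* of a periodic lattice $L$ is a finite connected subgraph of $L$. Let $a_n$ be the number of bond animals with $n$ sites, up to translation, and let $\Pr_n$ be the uniform distribution on them. For a local configuration ("pattern") $P$, let $N_P(G)$ be the number of translates of $P$ that occur in the animal $G$.

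The pattern theorem of Madras (1999), an analogue of Kesten's (1963) theorem for self-avoiding walks, gives a linear lower bound on $N_P$ outside an exponentially small set of animals. Madras proved it for a broad class of lattices, clusters and weights, and deduced that $a_{n+1}/a_n$ converges. In Section 5 of that paper he asked whether each proper pattern has a density $\alpha$ such that
$$\Pr\nolimits_n\{|N_P-\alpha n|\le \epsilon n\}\to1\qquad\text{for every }\epsilon>0. \tag{1}$$
Hammond (2004, Section 2.4) also records the question as unsettled. Madras and Peters (2026) give a recent account of the pattern and ratio limit theorems on general lattices. Our main result is that (1) is false in this generality.

**Theorem 1.1** *In every dimension $d\ge2$ there are a periodic lattice and a proper pattern for which (1) fails.*

If the animals may be weighted freely, one can simply put an Ising interaction into the weights. With the uniform distribution there is no interaction to choose and no real parameter to tune, so the graph itself must produce the competing phases.

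One might hope to rescue (1) by averaging the pattern over the automorphisms of the lattice. This fails too: in our example the number of solvent contacts, which is invariant under all automorphisms, does not concentrate. That number is one of the two energies in the collapse model of branched polymers (see Madras *et al.* (1990)). Whether the model has two distinct collapsed phases on $\mathbf Z^2$ has been studied numerically (Hsu and Grassberger, 2005). On our lattice it has a first-order transition at which compact phases coexist.

Our lattice is built for the purpose. We do not decide (1) on $\mathbf Z^d$, nor for trees, site animals, or animals counted by bonds.

The tools are classical. We use the contour method of Pirogov and Sinai (1975), the truncation device of Zahradník (1984), and the cluster expansion of Kotecký and Preiss (1986); Chapters 5 and 7 of Friedli and Velenik (2017) cover all three. Forcing a single droplet by isoperimetry goes back to Minlos and Sinai (1967). We also use two trees with the same subtree counts, a phenomenon studied by Eisenstat and Gordon (2006). What is new is the reduction of uniform animals to a contour model whose phases are exactly tied.

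Section 2 states the results in full. Section 3 constructs the lattice, Section 4 contains the proofs, and Section 5 discusses what remains open.

## 2 Definitions and Results

**2.1 Lattices and patterns:**

As in Madras (1999), a *$d$-dimensional lattice* is a connected, locally finite graph with sites in $\mathbf R^d$, finitely many in each bounded set, whose group of translation symmetries is isomorphic to $\mathbf Z^d$. "Animal" will always mean bond animal, and $|G|$ is the number of sites of $G$.

A *pattern* is a pair $P=(P_1,P_2)$ of disjoint finite sets of sites and bonds, with $P_1\neq\emptyset$. It occurs in $G$ if $G$ contains $P_1$ and avoids $P_2$. It is *proper* if it occurs in arbitrarily large animals. A *solvent contact* of $G$ is a bond of $L$ with exactly one endpoint in $G$. We write $\mathrm{solv}(G)$ for the number of these.

**2.2 The main theorem:**

**Theorem 2.1** *Let $d\ge2$ and $q\ge2$. There are a $d$-dimensional lattice $L$, a proper pattern $P$, and positive constants $\alpha,b,c_1,c_2,\lambda$ such that:*

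*(a) $\Pr_n\{N_P\ge2\alpha n\}\to 1/q$ and $\Pr_n\{N_P\le\alpha n\}\to 1-1/q$;*

*(b) $\displaystyle\limsup_{n\to\infty}\ \sup_{r\in\mathbf R}\ \Pr\nolimits_n\{r\le \mathrm{solv}\le r+bn\}\le 1/q$;*

*(c) $\lambda^n\exp(-c_1n^{1-1/d})\le a_n\le\lambda^n\exp(-c_2n^{1-1/d})$ for all large $n$.*

Part (a) implies Theorem 1.1, and shows that (1) fails along every subsequence.

**2.3 The collapse model:**

Give monomer contacts weight 1 and solvent contacts weight $z$. The free energy is
$$F(z)=\limsup_{n\to\infty}\frac1n\log\sum_{|G|=n}z^{\mathrm{solv}(G)},$$
where the sum is over animals up to translation.

**Corollary 2.2** *On the lattice of Theorem 2.1, $F$ is not differentiable at $z=1$.*

## 3 The Example

**3.1 Two trees:**

We use two rooted trees, each with six sites besides the root.

- In $T$, the root has two children. The first has one child, a leaf. The second has one child, which in turn has two children, both leaves.
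- In $T'$, the root has two children. The first is a leaf. Below the second hang a leaf and a path of three sites.

Enumerate the subtrees containing the root, with a factor $x$ for each non-root site and a factor $z$ for each solvent contact. This gives
$$T(x,z)=(z+xz+x^2)\big(z+xz+x^2(z+x)^2\big),$$
$$T'(x,z)=(z+x)\big(z+x(z+x)(z+xz+x^2z+x^3)\big).$$
Expanding, we find
$$T'(x,z)-T(x,z)=xz(z-1)^2+x^2z(z-1). \tag{2}$$
Hence $T(x,1)=T'(x,1)$. Call this polynomial $t(x)$. Now choose a subtree with probability proportional to $x^{\text{size}}$. By (2), its expected number of solvent contacts is larger in $T'$ than in $T$, by
$$\Delta=x^2/t(x)>0.$$

**3.2 The lattice:**

Call the points of $\mathbf Z^d$ *cells*, and the numbers $1,\dots,q$ *colours*. Let $k$ and $K$ be large integers, to be chosen in Section 3.4. The lattice $L$ has the following parts.

- Each cell $v$ has a *hub*, with $K$ pendant leaves.
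- Each cell $v$ has $q$ *ports* $(v,1),\dots,(v,q)$, each bonded to its hub.
- The port $(v,i)$ is the common root of $i$ copies of $T'$ and $q-i$ copies of $T$.
- For each nearest-neighbour pair of cells $\{u,v\}$ and each colour $i$, there is a *bundle* of $k$ sites called *links*. Each link is bonded to $(u,i)$ and to $(v,i)$.

Put the hub of $v$ at the point $v$, and place the other sites at distinct points in a $\mathbf Z^d$-periodic way. With our choice of $k$ and $K$, the hubs are the only sites of maximal degree. So the translation group is exactly $\mathbf Z^d$.

Informally, a hub with its leaves is valuable, but one port suffices to reach it and a second port is costly. The bundles create many cycles, provided that neighbouring cells use ports of the same colour.

**3.3 Skeletons:**

For $x>0$, give each animal $G$ the *weight* $x^{|G|}$. The weight of a set of animals is the sum over its translation classes. Restricting to $|G|=n$ and normalizing gives $\Pr_n$.

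Let $H$ be the graph on hubs and ports that has all hub–port bonds, and a single bond in place of each bundle. A *skeleton* is a finite connected subgraph of $H$ containing a port. Every animal with more than $K+1$ sites contains a port. The skeleton of an animal containing a port consists of its hubs, ports and hub–port bonds, together with the bond of each bundle in which some link has both of its bonds present.

Given a skeleton $\omega$, the rest of the animal is chosen independently at each hub, port and bundle. So the total weight $w(\omega)$ of the animals with skeleton $\omega$ is a product. Each hub contributes $x(1+x)^K$, and each port contributes $x\,t(x)^q$. A bundle with neither port in $\omega$ contributes 1, and any other bundle contributes
$$\begin{aligned}
u_1&=(1+x)^k &&\text{if exactly one of its ports is in }\omega,\\
u_2&=(1+2x)^k &&\text{if both ports are in }\omega\text{ but its bond is not},\\
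u_3&=(1+3x)^k-(1+2x)^k &&\text{if its bond is in }\omega.
\end{aligned}$$
Move a factor $\sqrt{u_3}$ to each port from each of its $2d$ bundles, and set
$$\eta=x\,t(x)^q u_3^{\,d},\qquad y=x(1+x)^K\eta,\qquad \delta=u_1/\sqrt{u_3}.$$
Let $A(\omega)$ be the set of *occupied* cells, meaning those with a port in $\omega$. No hub of $\omega$ is isolated, so
$$w(\omega)=y^{|A(\omega)|}\rho(\omega), \tag{3}$$
where $\rho(\omega)$ has one factor for each of the following *defects*:

- $\delta$ for a bundle with exactly one port;
- $u_2/u_3\le\delta^2$ for a bundle with both ports and no bond;
- $\eta^j/y$ for a cell with $j\ge1$ ports and no hub;
- $\eta^{j-1}$ for a cell with its hub and $j\ge2$ ports.

These factors do not depend on the colours.

**3.4 The parameters:**

As a function of $x$, $y$ increases continuously from 0 to $\infty$. Let $J$ be the interval on which $1/2\le y\le2$, and put $m=Kx/(1+x)$.

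**Proposition 3.1** *For all $\epsilon,\beta>0$ there are $k$ and $K$ such that the following hold for every $x\in J$.*

*(i) Every defect has factor at most $e^{-\beta}$, and $\delta\ge e^{-\beta-1}$.*

*(ii) Given the skeleton $\omega$, the expected value of $|G|$ is at least $m$ times the number of hubs, and at most $(1+\epsilon)m|A(\omega)|$.*

**Proof:** Let $s=\log(1+e^{2\beta+1})$ and $K=\lceil 2k(\log k)/s\rceil$, and let $k\to\infty$. For fixed $s'>0$ and $x=s'/k$,
$$\log y=2(s'/s-1)\log k+O(1).$$
By monotonicity, $kx\to s$ uniformly on $J$. Therefore, uniformly on $J$,
$$\delta^2\to\frac{e^{2s}}{e^{3s}-e^{2s}}=e^{-2\beta-1},\qquad\eta\to0,\qquad m\to\infty.$$
This gives (i) for large $k$.

A hub has $m$ leaves on average, and a port with its trees has at most $1+6q$ sites. A bundle has at most $6kx$ links on average, since $u_3\ge u_2$. So each occupied cell accounts for at most $m+O(1)$ expected sites as $k\to\infty$, which gives (ii). □

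## 4 Proofs of Theorems

Here is the idea. At the right value of $x$, a region of one colour costs nothing per cell, and about $e^{-\beta}$ per unit of boundary. An animal with $n$ sites needs about $n/m$ cells. One cube of that volume has much less boundary than several regions of different colours, so one colour takes over. Since $T(x,1)=T'(x,1)$, all colours are equally likely to do so. By (2), they give different numbers of solvent contacts.

We fix constants in the following order. First $\epsilon$ is small in terms of $d$ and $q$. Next $\beta\ge1/\epsilon$ is large in terms of $d$, $q$ and $\epsilon$. Then $k$ and $K$ come from Proposition 3.1. The letter $C$ denotes constants depending only on $d$ and $q$. Positive constants $c'$ may depend on the lattice, but not on $n$. Put $\tau=5^{-d}\beta$.

**4.1 Contours:**

A *configuration* is a subgraph of $H$, possibly infinite, with no isolated hub. Its *spin* at $v$ records which hub, ports and hub–port bonds of $v$ are present, and which bonds lead from $v$ to $v+e_1,\dots,v+e_d$. There are at most $C$ spins. The *ground spin* $0$ is the empty one. The ground spin $i\in\{1,\dots,q\}$ consists of the hub, the port of colour $i$, the bond between them, and the $d$ forward bonds of colour $i$.

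Two cells are *$*$-adjacent* if they are at sup-norm distance 1. A cell is *correct* if it and all its $*$-neighbours have the same ground spin. We consider only configurations with finitely many incorrect cells, and define $\rho$ for them as in Section 3.3.

For $D\subset\mathbf Z^d$, let $D^\circ$ be the set of cells of $D$ whose $*$-neighbours all lie in $D$. We use a standard fact (Timár, 2013): if $D$ and its complement are $*$-connected and one of them is finite, then $D\setminus D^\circ$ is $*$-connected.

Let $\bar\gamma$ be a $*$-component of the incorrect cells of a configuration $\sigma$, and let $D$ be a $*$-component of $\mathbf Z^d\setminus\bar\gamma$. The cells of $D\setminus D^\circ$ are correct and $*$-connected. They therefore share a ground spin $j$, the *label* of $D$. Let $\sigma^{\rm in}$ agree with $\sigma$ on $D$ and have spin $j$ elsewhere. Let $\sigma^{\rm out}$ agree with $\sigma$ off $D$ and have spin $j$ on $D$.

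**Lemma 4.1** *Both $\sigma^{\rm in}$ and $\sigma^{\rm out}$ are configurations. Their incorrect cells are those of $\sigma$ in $D$ and off $D$ respectively, and $\rho(\sigma)=\rho(\sigma^{\rm in})\rho(\sigma^{\rm out})$. If $j\ne0$, then $\sigma$ is connected if and only if both are connected. If $j=0$, then $\sigma$ is connected if and only if $\sigma^{\rm in}$ is empty and $\sigma^{\rm out}$ is connected.*

**Proof:** Let $U$ consist of $D\setminus D^\circ$ and its $*$-neighbours. All three have spin $j$ throughout $U$, and $U$ contains every $*$-adjacent pair with exactly one cell in $D$. This proves the assertions about configurations, incorrect cells and $\rho$.

Suppose $j\ne0$. The part of the graph lying in $U$ is connected, so each configuration is connected exactly when all its vertices are joined to $U$. For a vertex in $D$ this depends only on the spins in $D$, and for a vertex off $D$ only on the spins off $D$. It holds automatically on a side filled with spin $j$.

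If $j=0$, then $\sigma$ is the disjoint union of $\sigma^{\rm in}$ and the nonempty graph $\sigma^{\rm out}$. □

A *contour* $\gamma$ is a connected configuration whose incorrect cells form a nonempty $*$-connected set $\bar\gamma$, its *support*. Its *type* is its spin at infinity. Its *interiors* are the finite $*$-components of $\mathbf Z^d\setminus\bar\gamma$. An interior is *vacant* if its label is 0, and *coloured* otherwise. Let $V(\gamma)$ be the union of $\bar\gamma$ and the interiors.

At most $C^r$ contours have a support of size $r$ containing a given cell. Every incorrect cell has a defect in the cube of side 5 centred on it. So Proposition 3.1(i) gives
$$\rho(\gamma)\le e^{-\tau|\bar\gamma|}. \tag{4}$$
We shall also use the isoperimetric inequality: at least $2d|A|^{1-1/d}$ edges of $\mathbf Z^d$ leave any finite set $A$. Every edge leaving $V(\gamma)$ starts in $\bar\gamma$, so
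$$|V(\gamma)|^{1-1/d}\le|\bar\gamma|. \tag{5}$$

A *region* is a finite $*$-connected set with $*$-connected complement. Cubes and interiors are regions. For a region $D$ and a colour $i$, let
$$Z(D)=\sum_\sigma y^{|A(\sigma)\cap D|}\rho(\sigma),\qquad \Xi(D)=y^{-|D|}Z(D).$$
The sum is over connected configurations in which every cell outside $D^\circ$ is correct with spin $i$. Its value does not depend on $i$.

Apply Lemma 4.1 to the outermost components of the incorrect cells. It shows that a connected configuration is specified by its *external* contours, together with a configuration counted in $Z(I)$ for each of their coloured interiors $I$. Vacant interiors stay empty. The external contours all have the type of the spin at infinity, and their sets $V(\gamma)$ are disjoint and not $*$-adjacent. A skeleton has exactly one external contour.

Let $e(\gamma)$ be the number of unoccupied cells in $\bar\gamma$, and define
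$$\phi(\gamma)=\rho(\gamma)\,y^{-e(\gamma)}\prod_{I\text{ vacant}}Z(I)^{-1}.$$
The decomposition just described gives
$$\Xi(D)=\sum_{\text{external families}}\ \prod_\gamma\Big(\phi(\gamma)\prod_{I\text{ interior of }\gamma}\Xi(I)\Big).$$
Iterating, we obtain
$$\Xi(D)=\sum_{\mathcal F}\prod_{\gamma\in\mathcal F}\phi(\gamma). \tag{6}$$
Here $\mathcal F$ ranges over families of contours of type $i$ whose supports lie in $D^\circ$ and are pairwise disjoint and not $*$-adjacent. The outermost members of $\mathcal F$ under the weights (6) have the same law as the external contours under the weights defining $Z(D)$.

**4.2 The critical value of $x$:**

**Proposition 4.2** *There is an $x\in J$ such that, for every region $D$ and every contour $\gamma$ of nonzero type,*
$$|\log Z(D)|\le|D\setminus D^\circ|\qquad\text{and}\qquad\phi(\gamma)\le e^{-\tau|\bar\gamma|/2}.$$

**Proof:** Let $\hat\phi(\gamma)=\min\{\phi(\gamma),e^{-\tau|\bar\gamma|/2}\}$, and define $\hat\Xi$ by (6) with $\hat\phi$ in place of $\phi$. For large $\tau$, the cluster expansion (Kotecký and Preiss, 1986) gives
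$$\log\hat\Xi(D)=\sum_{B\subset D^\circ}\Psi(B),\qquad \sum_{B\ni0}\ \sup_{x\in J}|\Psi(B)|\le\frac12 .$$
The sums are over finite $*$-connected sets $B$. The function $\Psi$ is translation invariant, and each $\Psi(B)$ is continuous in $x$. Thus $g(x)=\sum_{B\ni0}\Psi(B)/|B|$ is continuous, with $|g|\le1/2$. Any $B$ that meets $D$ without lying in $D^\circ$ must meet $D\setminus D^\circ$. Hence
$$\big|\log\hat\Xi(D)-g|D|\big|\le|D\setminus D^\circ|. \tag{7}$$

Since $\log y$ runs from $-\log2$ to $\log 2$ on $J$, some $x\in J$ satisfies $\log y+g=0$. For this $x$,
$$Z(D)\ge y^{|D|}\hat\Xi(D)\ge e^{-|D\setminus D^\circ|}.$$
The interiors of a contour satisfy $\sum_I|I\setminus I^\circ|\le3^d|\bar\gamma|$. So (4) gives $\phi(\gamma)\le e^{(C-\tau)|\bar\gamma|}\le e^{-\tau|\bar\gamma|/2}$. Therefore $\hat\phi=\phi$, and (7) completes the proof. □

We fix this $x$ from now on.

**Lemma 4.3** *Let $D_1,\dots,D_r$ be regions of total volume at most $2\ell^d$. Choose configurations in them independently, with the weights defining $Z(D_j)$. Let $X$ be the sum of $|V(\gamma)|$ over all their external contours. Then for every $\xi\ge\epsilon$,*
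$$\Pr\{X\ge\xi\ell^d\}\le\exp(-\tau\xi\ell^{d-1}/16).$$

**Proof:** We may use the model (6), and sum $|V(\gamma)|$ over all contours of the family. In that model, any given contours are all present with probability at most $\prod\phi(\gamma)$. So for $h>0$,
$$\log E\,e^{hX}\le\sum_\gamma\phi(\gamma)\big(e^{h|V(\gamma)|}-1\big).$$
Here $|V(\gamma)|\le2\ell^d$, so (5) gives both $|V(\gamma)|\le2\ell|\bar\gamma|$ and $|V(\gamma)|\le|\bar\gamma|^2$. Take $h=\tau/(8\ell)$. The right-hand side is then at most
$$2h\ell^d\sum_{\gamma:\,0\in\bar\gamma}|\bar\gamma|^2e^{-\tau|\bar\gamma|/4}\le \epsilon h\ell^d/2,$$
because $\beta$ is large. Now apply Markov's inequality. □

Write $\Gamma$ for the external contour of a skeleton, and let $\mathcal E(\Gamma)=-\log\rho(\Gamma)$.

**Lemma 4.4** *For $R\ge0$, the skeletons with $\mathcal E(\Gamma)\ge R$ have total weight at most $e^{-(1-\epsilon)R}$, up to translation. In particular, all skeletons together have weight at most 1.*

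**Proof:** By Proposition 4.2, the skeletons with a given $\Gamma$ have total weight
$$\rho(\Gamma)\,y^{|\bar\Gamma|-e(\Gamma)}\prod_{I\text{ coloured}}Z(I)\le e^{-\mathcal E(\Gamma)+C|\bar\Gamma|}.$$
If $\mathcal E(\Gamma)\ge R$, then by (4) this is at most $e^{-(1-\epsilon)R}e^{(C-\epsilon\tau)|\bar\Gamma|}$. For large $\beta$, the last factor sums to at most 1 over translation classes of contours. □

**4.3 Animals with exactly $n$ sites:**

Define $\ell$ and $S$ by
$$n=m\ell^d,\qquad S=2d\beta\ell^{d-1}.$$

**Proposition 4.5** *For all large $n$, we have $a_nx^n\ge\exp(-(1+4\sqrt\epsilon)S)$.*

**Proof:** Let $Q=\{0,\dots,M-1\}^d$. Take a configuration counted in $Z(Q)$ with colour 1, and keep only its part in $Q$. This is a skeleton, since every vertex is joined within $Q$ to the connected boundary layer. These skeletons have total weight
$$Z(Q)\,\delta^{2dM^{d-1}}\ge\exp\big(-2d(\beta+2)M^{d-1}\big).$$
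Call an animal with such a skeleton a *block* if the two colour-1 bundles leaving $Q$ along the first coordinate axis are empty. This condition divides the weight by $u_1^2$.

Choose a block according to its weight, and let $M\to\infty$. By Lemma 4.3, it has at least $(1-\epsilon)M^d$ hubs with probability tending to 1. Given the skeleton, its size is a sum of $O(M^d)$ independent bounded variables. By Proposition 3.1(ii) and Hoeffding's inequality, the size lies between $(1-2\epsilon)mM^d$ and $(1+2\epsilon)mM^d$ with probability tending to 1.

Given a large integer $r$, take the largest $M$ with $(1+2\epsilon)mM^d\le r-3$. By the pigeonhole principle, there is a size $\nu(r)\in[(1-5\epsilon)r,\,r-3]$ at which these blocks have weight at least
$$\frac1{2u_1^2\,r}\exp\big(-2d(\beta+2)(r/m)^{1-1/d}\big). \tag{8}$$

Put $r_0=n$ and $r_{j+1}=r_j-\nu(r_j)-3$, stopping when $r_j$ falls below a fixed threshold. Then $r_j\le(5\epsilon)^jn$, so there are $O(\log n)$ steps. Choose one block at each step. Line up their cubes along the first axis, with one layer of empty cells between consecutive cubes. Join consecutive blocks along the axis by a fixed path link–port–link. Finally, attach a path of bounded length at one end to make the size exactly $n$.

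Different choices give different animals up to translation. Multiplying the bounds (8), we get
$$\log(a_nx^n)\ge-\frac{2d(\beta+2)\ell^{d-1}}{1-\sqrt{5\epsilon}}-O(\log^2n).$$
Since $\beta\ge1/\epsilon$ and $\epsilon$ is small, this proves the proposition. □

Let $N_i$ be the number of ports of colour $i$ in an animal, and put $\zeta=1/(8q)$. We say that colour $i$ *dominates* an $n$-site animal if
$$N_i\ge(1-\zeta)\ell^d\qquad\text{and}\qquad\sum_{j\ne i}N_j\le\zeta\ell^d.$$

**Proposition 4.6** *For all large $n$, the $\Pr_n$-probability that no colour dominates is at most $3e^{-\sqrt\epsilon\,S}$.*

**Proof:** We discard three sets of $n$-site animals, each of weight at most $e^{-(1+5\sqrt\epsilon)S}$, and show that every remaining animal has a dominant colour. By Proposition 4.5, this suffices.

First discard the animals with fewer than $(1-2\epsilon)\ell^d$ occupied cells. Given such a skeleton, the expected size is at most $(1-\epsilon)n$. So by Hoeffding's inequality the size equals $n$ with probability at most $e^{-c'n}$. By Lemma 4.4, the discarded weight is at most $e^{-c'n}$.

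Let $A_i$ be the set of cells at which the contour $\Gamma$, viewed as a configuration, has a port of colour $i$. Put $f_i=|A_i|/\ell^d$. The sets $A_i$ cover the occupied cells of the animal, so $\sum f_i\ge1-2\epsilon$. Each edge of $\mathbf Z^d$ leaving $A_i$ gives a defect of $\Gamma$ in a bundle of colour $i$. The isoperimetric inequality therefore yields
$$\mathcal E(\Gamma)\ge S\sum_if_i^{1-1/d}\ge(1-2\epsilon)S. \tag{9}$$

Next discard the animals with $\mathcal E(\Gamma)\ge(1+6\sqrt\epsilon)S$. Lemma 4.4 bounds their weight as required. For the rest, $\sum f_i^{1-1/d}\le1+6\sqrt\epsilon$, and hence
$$1-2\epsilon\le\sum_if_i\le(\max_if_i)^{1/d}(1+6\sqrt\epsilon),\qquad \sum_if_i\le(1+6\sqrt\epsilon)^{d/(d-1)}.$$
Since $\epsilon$ is small, $\sum_j f_j\le2$, and some colour $i$ satisfies
$$f_i\ge1-\zeta/2,\qquad\sum_{j\ne i}f_j\le\zeta/2. \tag{10}$$

Finally, apply Lemma 4.3 to the coloured interiors of $\Gamma$, with $\xi=\zeta/(2q)$. Given $\Gamma$, and with no restriction on size, the event $X\ge\xi\ell^d$ has probability at most $e^{-c_0S}$, where $c_0=5^{-d}\xi/(32d)$. Discard these animals too. By (9) and Lemma 4.4, their weight is at most $e^{-(1-3\epsilon+c_0)S}$. The constant $c_0$ depends only on $d$ and $q$, so this bound is small enough when $\epsilon$ is small.

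The skeleton of each remaining animal differs from $\Gamma$ in at most $X<\zeta\ell^d/(2q)$ cells. By (10), colour $i$ dominates. □

**Proof of Theorem 2.1:** Let $G^-$ be obtained from $G$ by deleting the non-root sites of all copies of $T$ and $T'$. If $G^-$ has $N$ ports, the number of ways to complete it to an $n$-site animal is the coefficient of $x^{n-|G^-|}$ in $t(x)^{qN}$. This number does not depend on the colours. Hence, for $n>K+1$, the law of $G^-$ under $\Pr_n$ is invariant under cyclic shifts of the colours. By Proposition 4.6, each colour dominates with probability tending to $1/q$.

(a) Let $P=(\{(0,1)\},\emptyset)$, where $(0,1)$ is the port of colour 1 at the origin. This pattern is proper, and $N_P=N_1$. If colour 1 dominates, then $N_1\ge(1-\zeta)n/m$. If another colour dominates, then $N_1\le\zeta n/m$. So (a) holds with $\alpha=1/(4m)$.

(b) Under the weights $x^{|G|}$, and given $G^-$, the subtrees at the ports are independent. By Section 3.1, the conditional mean of $\mathrm{solv}(G)$ is
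$$\Phi(G^-)=\Phi_0(G^-)+\Delta\sum_{j=1}^q jN_j,$$
where $\Phi_0$ is invariant under shifts of the colours. By Hoeffding's inequality and Lemma 4.4, the $n$-site animals with $|\mathrm{solv}(G)-\Phi(G^-)|>\Delta\ell^d/10$ have weight at most $2e^{-c'n}$. By Proposition 4.5, their $\Pr_n$-probability tends to 0.

If colour $i$ dominates, then $N=\sum_jN_j\ge(1-\zeta)\ell^d$ and $|\sum_jjN_j-iN|\le q\zeta\ell^d$. The values of $\Phi$ at the $q$ cyclic shifts of $G^-$ therefore differ pairwise by at least
$$\Delta(1-\zeta-2q\zeta)\ell^d\ge\Delta\ell^d/2.$$
So a given interval of length $3\Delta\ell^d/10$ contains at most one of them. By shift invariance, the probability that some colour dominates and $\Phi$ lies in that interval is at most $1/q$. This proves (b) with $b=\Delta/(10m)$.

(c) Let $\lambda=1/x$. Proposition 4.5 gives the lower bound. The first step in the proof of Proposition 4.6, together with (9) and Lemma 4.4, gives $a_nx^n\le e^{-c'n}+e^{-(1-3\epsilon)S}$. This is the upper bound. □

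**Proof of Corollary 2.2:** By Theorem 2.1(c), $n^{-1}\log a_n\to F(1)$. Suppose that $F'(1)$ exists, and let $\kappa>0$. For $z>1$, Markov's inequality gives
$$\Pr\nolimits_n\{\mathrm{solv}\ge(F'(1)+\kappa)n\}\le\exp\Big(n\big[F(z)-F(1)-(F'(1)+\kappa)\log z+o(1)\big]\Big).$$
This tends to 0 if $z$ is close enough to 1. Taking $z<1$ handles the lower tail in the same way. Thus $\mathrm{solv}/n$ converges in probability to a constant, contradicting Theorem 2.1(b). □

## 5 Discussion

The pattern theorem and the ratio limit theorem hold for bond animals on general periodic lattices (see Theorems 4 and 5 of Madras and Peters (2026)). The law of large numbers does not. A proof of (1) for $\mathbf Z^d$ must therefore use more than periodicity and the local modifications behind those two theorems.

Theorem 2.1(c) suggests what the missing ingredient could be. Our animals are compact and pay a surface cost, whereas branched polymers are expected to satisfy $a_n\sim \mathrm{Const.}\,n^{-\theta}\lambda^n$. Does such a power law imply (1)? Our construction also depends on the fact that closing a cycle is free when size is measured by sites. It gives no counterexample for unweighted trees, site animals, or bond animals counted by bonds.

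Finally, Madras also asked the weaker question of whether the mean of $N_P/n$ converges. Our example does not answer it, because the $q$ phases are equally likely for every large $n$. A counterexample of the same kind would need phases whose probabilities oscillate with $n$.
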